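\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,url}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Amoeba Orders and Hyperfield Realization Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anderson and Davis used a homotopy of topological hyperfields to show that tropical realization spaces are contractible, although their classical counterparts can be very complicated. This paper makes the same comparison for the space of Laurent polynomials with given support whose amoeba has a complement component of a given order. Rullg{\aa}rd asked whether this space is always connected. We show that it can be disconnected, already for polynomials in one variable with four terms, and that every finite connected complex is a homotopy retract of a component of such a space.
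\end{abstract}

\section{Introduction}

In their paper on Grassmannians over hyperfields~\cite{AD}, Anderson and Davis put topologies on hyperfields and studied the fibers of the maps induced by morphisms such as the sign and the absolute value. These fibers are \emph{realization spaces}, and they come in two kinds.
\begin{enumerate}
\item Over the tropical and triangle hyperfields they are contractible, by the rescaling $x\mapsto x|x|^{-t}$.
\item Over a field they can be extremely complicated, by a theorem of Mn\"ev~\cite{Mnev}.
\end{enumerate}
Baker, Huh, Kummer and Lorscheid~\cite{BHKL} have since determined the homeomorphism types of the spaces arising from the triangle hyperfield and related them to Lorentzian polynomials.

A similar contrast holds for amoebas, where we settle a question of Rullg{\aa}rd. Fix a finite set $A\subset\Z^n$, and let $\C^A$ be the space of Laurent polynomials with exponents in $A$. Each component of the complement of the amoeba of $f\in\C^A$ has an \emph{order} $\alpha\in\Z^n$~\cite{FPT}. Let $U^A_\alpha$ be the set of $f$ for which a component of order $\alpha$ exists. One may think of $U_\alpha^A$ as the space of complex realizations of the tropical datum $\alpha$. Rullg{\aa}rd studied these sets in his thesis~\cite{Rullgard}, proved that their complements are connected, and asked whether they are themselves connected.

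The earlier results that we know of are all positive. Theobald and de Wolff proved connectedness when $A$ consists of the vertices and the barycenter of a simplex and $\alpha$ is the barycenter~\cite{TdW1}. They also proved it for trinomials in one variable, where the sets $U^A_\alpha$ are described by torus knots~\cite{TdW2}. The analog of $U^A_\alpha$ defined by the triangle hyperfield is connected as well (Proposition~\ref{prop:lopsided}). Over $\C$, however, the second kind of behavior occurs.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Fix $k\geq2$ and $d\geq1$, and let
\[
A_N=\{0,1,3,\ldots,2^k-1\}\cup\{N,2N,\ldots,dN\}.
\]
For each $\eta>0$ there is a $c>0$ with the following property. If $N$ is sufficiently large and $\alpha$ is an integer with $\eta\leq\alpha/(dN)\leq1-\eta$, then $U^{A_N}_\alpha$ has at least $cN^{2k-1}$ connected components.
\item For every finite connected simplicial complex $X$ there are $A\subset\Z$ and $\alpha\in\Z$ such that $X$ is a homotopy retract of a connected component of $U^A_\alpha$.
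\end{enumerate}
\end{theorem}

Thus the answer to Rullg{\aa}rd's question is no for $A=\{0,1,3,N\}$. By~\cite{TdW2}, four terms is the fewest possible in one variable. The support $\{0,1,3,N,2N\}$ with $\alpha=N$ shows that it does not help to assume $\alpha\in A$. Lemma~\ref{lem:variables} transfers these examples to any number of variables, with $\alpha$ in the interior of a full-dimensional Newton polytope. By Part~2, every finitely presented group is a retract of the fundamental group of some component.

Here is the plan of the proof. Consider a polynomial $g(z)+z^Nh(z)$ with $N$ large. We record which summand is larger at each point of the unit circle, that is, a continuous map from the circle to the sign hyperfield. We call this map the \emph{dominance pattern}. The main point (Proposition~\ref{prop:trap}) is that, locally and up to rotation, the pattern can move by only $O(1/N)$ unless a root crosses the circle. So components of $U^A_\alpha$ are trapped near realization spaces of patterns. We obtain Part~1 from patterns whose realization spaces are rigid, and Part~2 from patterns whose realization spaces imitate a given algebraic set.

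From~\cite{AD} we take the rescaling, used in Proposition~\ref{prop:lopsided}, and the language of realization spaces. The estimates are elementary. Counting roots by comparing the sizes of terms goes back to Bohl~\cite{Bohl}. The rigidity in Section~\ref{sec:rigid} is an infinitesimal form of a fact from sparse phase retrieval (see~\cite{RCLV}), and Section~\ref{sec:universal} uses the usual reduction of a polynomial system to additions and multiplications, as in~\cite{Mnev}.

\section{Hyperfields and amoebas}

\subsection{Hyperfields}

We recall three hyperfields from Viro~\cite{Viro} and Anderson and Davis~\cite{AD}. In each of them multiplication is that of $\C$, and addition is multivalued.
\begin{enumerate}
\item The \emph{sign hyperfield} is $\mathbb S=\{-1,0,1\}$. It has the quotient topology for the map $\ph:\R\to\mathbb S$, where $\ph(x)=x/|x|$ and $\ph(0)=0$.
\item The \emph{triangle hyperfield} is $\triangle=\R_{\geq0}$. Here $0\in r_1\boxplus\cdots\boxplus r_k$ if and only if no $r_j$ exceeds the sum of the others. The absolute value $\C\to\triangle$ is a morphism.
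\item The \emph{tropical complex hyperfield} $\mathcal T\C$ has underlying set $\C$. Here $x\boxplus y=x$ if $|x|>|y|$. If $|x|=|y|$, then $x\boxplus y$ is the shorter closed arc from $x$ to $y$ on the circle of radius $|x|$, or the whole closed disk if $y=-x$.
\end{enumerate}
Put $H_t(x)=x|x|^{-t}$ and $H_t(0)=0$. It is shown in~\cite[Section 2]{AD} that the maps $H_t$ with $0\leq t\leq1$ are endomorphisms of $\triangle$ and of $\mathcal T\C$, and that for suitable topologies they form a homotopy from the identity to $\ph$. We will run this homotopy backwards. For $t<0$ the map $H_t$ is the inverse of one of these endomorphisms.

\subsection{Amoebas}

The \emph{amoeba} of a nonzero $f\in\C^A$ is the image of its zero set in $(\C^\times)^n$ under $z\mapsto(\log|z_1|,\ldots,\log|z_n|)$. If $x$ is not in the amoeba, then $f$ has no zero on the torus over $x$. Its winding numbers along the $n$ coordinate circles of this torus form the \emph{order} of $f$ at $x$. Let $E_\alpha(f)$ be the set of points at which the order is $\alpha$. Forsberg, Passare and Tsikh~\cite{FPT} proved that $E_\alpha(f)$ is either empty or a component of the complement of the amoeba, and that it is convex.

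\begin{definition}
Let $U^A_\alpha=\{f\in\C^A:E_\alpha(f)\neq\emptyset\}$ and $V^A_\alpha=\{f\in\C^A:0\in E_\alpha(f)\}$.
\end{definition}

Both sets are open. Some authors require all coefficients to be nonzero. This removes finitely many complex hyperplanes and does not change the set of components. If $A\subset\Z_{\geq0}$, then $V^A_\alpha$ consists of the polynomials with no roots on the unit circle and $\alpha$ roots inside it.

\begin{lemma}\label{lem:UV}
The inclusion $V^A_\alpha\hookrightarrow U^A_\alpha$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The set $\widetilde U=\{(f,x):x\in E_\alpha(f)\}$ is open in $\C^A\times\R^n$. The map $(f,x)\mapsto(f(e^xz),x)$ is a homeomorphism from $\widetilde U$ to $V^A_\alpha\times\R^n$, so $f\mapsto(f,0)$ is a homotopy equivalence $V^A_\alpha\to\widetilde U$. The projection $\widetilde U\to U^A_\alpha$ has convex fibers and local sections. A partition of unity gives a global section, and the straight-line homotopy shows that the projection is a homotopy equivalence.
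\end{proof}

\begin{lemma}\label{lem:variables}
Let $A\subset\Z$ and $\alpha\in\Z$. Let $e_1,\ldots,e_{n-1}$ be the standard basis of $\Z^{n-1}$, and put
\[
A'=(A\times\{0\})\cup\{(\alpha,\pm e_j):1\leq j\leq n-1\}.
\]
Then $V^{A'}_{(\alpha,0)}$ deformation retracts onto $V^A_\alpha$.
\end{lemma}

\begin{proof}
Write $f=f_0(z)+z^\alpha\sum_j(c_jy_j+c_j'y_j^{-1})$, and fix all the variables except $y_j$ on the unit circle. Then $f$ traces a constant plus an ellipse centered at $0$, possibly a degenerate one. It is nonzero with winding number $0$ exactly when the constant lies outside the convex hull of the ellipse. This condition persists when $(c_j,c_j')$ is multiplied by $s\in[0,1]$. Shrink these pairs to zero one at a time.
\end{proof}

\begin{lemma}\label{lem:interval}
Let $\{0,1\}\subseteq A\subset\Z_{\geq0}$, and let $\Omega\subseteq\C^A$ be open and connected. Then the integers $\alpha$ with $\Omega\cap V^A_\alpha\neq\emptyset$ form an interval.
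\end{lemma}

\begin{proof}
Let $\Delta$ be the closed semialgebraic set of polynomials with at least two roots on the unit circle, counted with multiplicity. Since $0,1\in A$, prescribing two such roots imposes two independent complex linear conditions. The roots depend on two real parameters, so $\Delta$ has real codimension at least $2$. Hence $\Omega'=\Omega-\Delta$ is connected.

Near any point of $\Omega'$, the number of roots inside the circle takes at most two consecutive values. Suppose that $\Omega$ misses $V^A_\alpha$. Then the closures in $\Omega'$ of $\Omega'\cap\bigcup_{\beta<\alpha}V^A_\beta$ and $\Omega'\cap\bigcup_{\beta>\alpha}V^A_\beta$ are disjoint. They cover $\Omega'$, because the polynomials without roots on the circle are dense. So one of them is empty.
\end{proof}

\subsection{Dequantization}

If $f=\sum a_\beta z^\beta$ has a zero on the unit torus, then $0$ lies in the sum of the numbers $|a_\beta|$ in $\triangle$. If $0$ does not lie in this sum, $f$ is called \emph{lopsided}~\cite{Purbhoo}. For $\alpha\in A$, the triangle analog of $V^A_\alpha$ is therefore
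\[
L^A_\alpha=\Bigl\{f\in\C^A:|a_\alpha|>\sum_{\beta\neq\alpha}|a_\beta|\Bigr\}.
\]
By Rouch\'e's theorem, $L^A_\alpha\subseteq V^A_\alpha$.

\begin{prop}\label{prop:lopsided}
$L^A_\alpha$ deformation retracts onto $\C^\times z^\alpha$. In particular, it is connected.
\end{prop}

\begin{proof}
Use $a_\alpha\sum_\beta H_t(a_\beta/a_\alpha)z^\beta$, with $t$ running from $0$ to $-\infty$. For $\beta\neq\alpha$ the number $|H_t(a_\beta/a_\alpha)|$ decreases to $0$, locally uniformly in $f$.
\end{proof}

Thus when $\alpha\in A$, at most one of the components in Theorem~\ref{thm:main} meets $L^A_\alpha$. No polynomial in the other components can be made lopsided without losing the order $\alpha$ along the way.

One can also rescale groups of terms. For $t<1$ the sum $H_t(u)+H_t(v)$ vanishes exactly when $u+v$ does. If $|u|\neq|v|$, then $H_t^{-1}(H_t(u)+H_t(v))$ tends, as $t\to-\infty$, to the sum $u\boxplus v$ in $\mathcal T\C$. The next lemma says that winding numbers can be read from this limit, up to a bounded error.

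\begin{lemma}\label{lem:winding}
Let $u,v:S^1\to\C^\times$ be continuous, with $u+v$ nowhere zero. Suppose that $|u|=|v|$ at exactly $q\geq1$ points, which cut the circle into $q$ arcs. On each arc take the change in argument of the summand of larger modulus. The sum of these changes differs from the total change in argument of $u+v$ by less than $q\pi$.
\end{lemma}

\begin{proof}
On a closed arc where $|u|\geq|v|$, the function $(u+v)/u$ has positive real part. So its argument changes by less than $\pi$. The other arcs are treated in the same way.
\end{proof}

\section{Dominance patterns}

\subsection{Zeros on the torus}

Fix a finite set $B\subset\Z^2$. For $P(z,w)\in\C^B$, put $P_N(z)=P(z,z^N)$. When $N$ is large, $P\mapsto P_N$ identifies $\C^B$ with $\C^A$ for $A=\{\beta+N\beta':(\beta,\beta')\in B\}$. Let
\[
V_N=\{P\in\C^B:P_N\text{ has no root on the unit circle}\}.
\]
This is the disjoint union of the open sets $V^A_\alpha$.

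We regard $P$ as a function of $(\theta,\varphi)\in\R^2$ by setting $z=e^{i\theta}$ and $w=e^{i\varphi}$. The group $\Gamma=\C^\times\times\R^2$ acts on $\C^B$ by
\[
\bigl((\lambda,\theta',\varphi')\cdot P\bigr)(\theta,\varphi)=\lambda P(\theta-\theta',\varphi-\varphi').
\]

Call $P$ \emph{regular} if it has a zero on the torus, and the derivatives $P_\theta$ and $P_\varphi$ are linearly independent over $\R$ at each such zero. Near a regular $P^0$, the zeros modulo $2\pi$ are given by smooth functions $(\theta_j(P),\varphi_j(P))\in\R^2$, for $0\leq j<q$. For such $P$,
\begin{equation}\label{eq:criterion}
P\in V_N\iff N\theta_j(P)-\varphi_j(P)\notin2\pi\Z\ \text{ for all }j.
\end{equation}
We put
\[
\Theta(P)=\bigl(\theta_j(P)-\theta_0(P)\bigr)_{0\leq j<q},
\]
and use the maximum norm on $\R^q$.

\begin{definition}
Let $P=g(z)+h(z)w^d$, and let $T=|g|^2-|h|^2$, a real trigonometric polynomial in $\theta$. The \emph{dominance pattern} of $P$ is the continuous map $\ph\circ T:S^1\to\mathbb S$. The \emph{realization space} of a pattern is the set of all $P\in\C^B$ of this form which have that pattern.
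\end{definition}

The pattern does not change if $H_t$, with $t<1$, is applied to the values of $g$ and $h$. The next lemma shows that $\Theta$ records the zeros of the pattern, up to rotation.

\begin{lemma}\label{lem:regular}
Let $P=g+hw^d$. Suppose that $T$ has a zero and that all its zeros are simple. Then $P$ is regular, with $d$ zeros over each zero of $T$. Under a variation $\delta P\in\C^B$, the first-order displacement $\delta\theta$ of a zero vanishes if and only if $\re(\delta P/g)=0$ at that zero.
\end{lemma}

\begin{proof}
The zeros of $P$ lie over the zeros of $T$. At a zero of $T$ both $g$ and $h$ are nonzero, since a common zero would be a multiple zero of $T$. So there are $d$ solutions $w$. At each of them,
\[
P_\varphi/g=-id\qquad\text{and}\qquad\re(P_\theta/g)=\partial_\theta\log|g/h|\neq0.
\]
Hence $P$ is regular. For the last statement, divide $\delta P+P_\theta\,\delta\theta+P_\varphi\,\delta\varphi=0$ by $g$ and take real parts.
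\end{proof}

\subsection{Trapping}

\begin{definition}
A \emph{gauge} is a submanifold $S\subset\C^B-\{0\}$ such that the action map $\Gamma\times S\to\C^B$ is a smooth covering map onto an open set.
\end{definition}

Let $S$ be a gauge, and let $P^0\in S$ be regular. Let $K$ be a compact neighborhood of $P^0$ in $S$ on which the functions $\theta_j$ and $\varphi_j$ are defined, and on which each $\varphi_j-\varphi_0$ varies by at most $\pi$. For $R\in K$, let $Z(R,N)$ be the connected component of $R$ in
\[
\{R'\in K:|\Theta(R')-\Theta(R)|\leq5\pi/N\}.
\]

\begin{prop}\label{prop:trap}
Suppose that $Z=Z(R,N)$ lies in the interior of $K$. Then every component of $V_N$ that meets $\Gamma\cdot R$ is contained in $\Gamma\cdot Z$.
\end{prop}

\begin{proof}
Let $Q_s$, $0\leq s\leq1$, be a path in $V_N$ with $Q_0\in\Gamma\cdot R$. For as long as the path stays in the open set $\Gamma\cdot S$, we can write
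\[
Q_s=(\lambda_s,\theta'_s,\varphi'_s)\cdot R_s,
\]
where all terms are continuous in $s$, $R_s\in S$, and $R_0=R$.

While $R_s$ stays in $K$, the zeros of $Q_s$ are the points $(\theta_j(R_s)+\theta'_s,\varphi_j(R_s)+\varphi'_s)$. As in~\eqref{eq:criterion}, the continuous functions
\[
u_j(s)=N\bigl(\theta_j(R_s)+\theta'_s\bigr)-\bigl(\varphi_j(R_s)+\varphi'_s\bigr)
\]
never take a value in $2\pi\Z$. So each of them varies by less than $2\pi$. Now
\[
N(\theta_j-\theta_0)(R_s)=u_j(s)-u_0(s)+(\varphi_j-\varphi_0)(R_s),
\]
so $|\Theta(R_s)-\Theta(R)|\leq5\pi/N$. Thus $R_s$ stays in $Z$ for as long as it stays in $K$. Since $Z$ is compact and lies in the interior of $K$, the lift never leaves $Z$.

Finally, $\Gamma\cdot Z\cup\{0\}$ is closed in $\C^B$, because $\Gamma$ acts through scalars and a compact torus. Since $Q_s\neq0$, there is no first time at which the path leaves $\Gamma\cdot S$.
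\end{proof}

Geometrically, the zeros of $P$ are particles on a torus which may not cross the closed curve $w=z^N$. The strands of this curve are $2\pi/N$ apart in the direction of $\theta$.

\section{Rigid realization spaces}\label{sec:rigid}

In this section we prove Part~1 of Theorem~\ref{thm:main}. Put $m=2^k-1$ and $D=\{0,1,3,\ldots,m\}$. The set $D$ has $k+1\geq3$ elements, and the differences $\beta-\beta'$ of distinct elements of $D$ are all different. Let $\C^B$ be the space of polynomials
\[
P=g(z)+b_1w+\cdots+b_dw^d,\qquad g=\sum_{\beta\in D}a_\beta z^\beta.
\]
For $N>m$ the corresponding support is $A_N$.

\begin{lemma}\label{lem:rigid}
Let $P^0=g+bw^d$. Suppose that all the $a_\beta$ are nonzero and that $T=|g|^2-|b|^2$ has $2m$ simple zeros. Then the kernel of the differential of $\Theta$ at $P^0$ is the tangent space to the orbit $\Gamma\cdot P^0$.
\end{lemma}

\begin{proof}
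The tangent space to the orbit is clearly in the kernel. Conversely, let $\delta P=\delta g+\sum_l\delta b_lw^l$ be in the kernel. After subtracting a real multiple of $P^0_\theta$, we may assume that every $\delta\theta_j$ is zero. By Lemma~\ref{lem:regular}, $\re(\delta P/g)=0$ at every zero of $P^0$.

Fix a zero of $T$. At the $d$ zeros of $P^0$ over it we have $|w|=1$, $|g|=|b|$ and $w^d=-g/b$. These relations give
\[
0=2\re\frac{\delta P}{g}
=2\re\Bigl(\frac{\delta g}{g}-\frac{\delta b_d}{b}\Bigr)
+\sum_{l=1}^{d-1}\Bigl(\frac{\delta b_l}{g}-\frac{\overline{\delta b_{d-l}}}{\bar b}\Bigr)w^l.
\]
The right side is a polynomial in $w$ of degree less than $d$ with $d$ roots, so all its coefficients vanish. If $\delta b_l\neq0$ for some $l<d$, it follows that $g$ takes the same value at all $2m$ zeros of $T$. This is impossible, as $g$ has degree $m$. So $\delta b_l=0$ for $l<d$.

The vanishing of the constant coefficients says that
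\[
\delta T=2\re(\bar g\,\delta g)-2\re(\bar b\,\delta b_d)
\]
vanishes at the zeros of $T$. Both $T$ and $\delta T$ have degree at most $m$, so $\delta T=\kappa T$ for some $\kappa\in\R$. Put $x_\beta=\delta a_\beta/a_\beta$. Comparing the coefficients of $z^{\beta-\beta'}$ gives
\[
x_\beta+\overline{x_{\beta'}}=\kappa\qquad\text{for }\beta\neq\beta'.
\]
Since $|D|\geq3$, all the $x_\beta$ equal one number $x$, and $2\re x=\kappa$. Comparing constant terms then gives $\re(\delta b_d/b)=\re x$. So $\delta P$ is the sum of $xP^0$ and a real multiple of $P^0_\varphi$.
\end{proof}

For $g\in\C^D$ and $r>0$, let $\mu(g,r)$ be the fraction of the unit circle on which $|g|<r$.

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:UV} we may count components of $V^{A_N}_\alpha$. By compactness of $[\eta,1-\eta]$, it is enough to fix $\mu_0\in(0,1)$ and find $\eta_0>0$ such that the bound holds whenever $|\alpha/(dN)-\mu_0|<\eta_0$.

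\emph{The base point.} For $g=1+z^m/2$ we have $|g|^2=5/4+\cos m\theta$. If $1/2<r<3/2$, then $|g|^2-r^2$ has $2m$ simple zeros, and $\mu(g,r)$ runs through $(0,1)$ as $r$ runs through this interval. Let $g^0$ be obtained from $g$ by giving the other monomials of $D$ a small positive coefficient. Then $g^0$ has no zero on the circle, and there is an $r_0$ such that $\mu(g^0,r_0)=\mu_0$ and $|g^0|^2-r_0^2$ has $2m$ simple zeros. Put $P^0=g^0+r_0w^d$.

\emph{An almost constant function.} The conditions $a_0=1$, $a_1>0$, $b_d>0$ define a gauge $S$ containing $P^0$, and $\Gamma\cdot S$ is the set where $a_0a_1b_d\neq0$. Two elements of $S$ in the same orbit differ by a rotation of $w$, so they have the same $g$. Call this polynomial $I(P)$, for any $P$ in the orbit. Then $I$ is a continuous map from $\Gamma\cdot S$ to
\[
G=\{g\in\C^D:a_0=1,\ a_1>0\},
\]
which has real dimension $2k-1$.

By Lemma~\ref{lem:rigid}, $\Theta|_S$ is an immersion at $P^0$. Take $K$ to be a closed ball in $S$ about $P^0$, so small that $\Theta|_K$ is bi-Lipschitz. Let $K'$ be the concentric open ball of half the radius. There is a constant $C$ such that $Z(R,N)$ lies within $C/N$ of $R$ for all $R\in K'$. For large $N$, Proposition~\ref{prop:trap} now gives:
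\begin{equation}\label{eq:almost}
\text{if $P\in\Gamma\cdot K'$ and $Q$ lie in one component of $V_N$, then $|I(P)-I(Q)|\leq C/N$.}
\end{equation}

\emph{Polynomials of order $\alpha$.} The function $\mu$ is continuous, and strictly increasing in $r$, near $(g^0,r_0)$. So we can choose $r_-<r_0<r_+$, a number $\eta_0>0$, and a closed ball $G'\subset G$ about $g^0$, such that the following hold for all $g\in G'$.
\begin{itemize}
\item $g$ has no zero on the circle, and $|g|^2-r_\pm^2$ has $2m$ simple zeros.
\item $\mu(g,r_-)<\mu_0-2\eta_0$ and $\mu(g,r_+)>\mu_0+2\eta_0$.
\item The annulus $\{g+bw^d:r_-\leq|b|\leq r_+\}$ lies in the open set $\Gamma\cdot K'$.
\end{itemize}
For all but finitely many $b$ with $|b|=r_\pm$, the polynomial $g+bz^{dN}$ has no root on the circle. By Lemma~\ref{lem:winding} its order is $dN\mu(g,r_\pm)+O(1)$, uniformly for $g\in G'$.

Let $N$ be large and $|\alpha/(dN)-\mu_0|<\eta_0$. Then the annulus contains elements of $V_N$ of order less than $\alpha$ and of order greater than $\alpha$. Apply Lemma~\ref{lem:interval} to the component containing the annulus in the open set $\{P\in\Gamma\cdot K':|I(P)-g|<1/N\}$. We obtain an element
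\[
P_g\in V^{A_N}_\alpha\cap\Gamma\cdot K'\qquad\text{with}\qquad|I(P_g)-g|<1/N.
\]

For some $c>0$, the ball $G'$ contains at least $cN^{2k-1}$ points $g$ at mutual distances greater than $(C+2)/N$. By~\eqref{eq:almost}, the corresponding $P_g$ lie in different components.
\end{proof}

\section{Universal realization spaces}\label{sec:universal}

\subsection{Squares of trigonometric polynomials}

We call a set $F\subset\Z$ \emph{symmetric} if $F=-F$. For a finite symmetric $F$, let $\mathcal R(F)$ be the space of real trigonometric polynomials $\rho=\sum_{\beta\in F}\rho_\beta z^\beta$, so that $\rho_{-\beta}=\overline{\rho_\beta}$. Let $\pi_F$ be the projection which keeps only the terms with exponent in $F$.

\begin{lemma}\label{lem:encode}
Let $X$ be a finite simplicial complex. There are disjoint finite symmetric sets $F_0,F_1\subset\Z-\{0\}$ and an element $\chi\in\mathcal R(F_1)$ with the following property. The set
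\[
\Sigma=\{\rho\in\mathcal R(F_0):\pi_{F_1}(\rho^2)=\chi\}
\]
has a compact, relatively open, semialgebraic subset $Y$ of which $X$ is a retract.
\end{lemma}

\begin{proof}
Realize $X$ as a subcomplex of the standard simplex in $\R^p$. Let $Y_0\subset\R^p$ be defined by $\sum y_j^2=1$ and by $\prod_{j\in\sigma}y_j=0$ for all nonfaces $\sigma$. Squaring the coordinates maps $Y_0$ onto $X$, and the square root is a section. So $X$ is a retract of $Y_0$.

By introducing variables for products and for copies of variables, we identify $Y_0$ with the set of complex solutions of a system of equations of three kinds:
\begin{enumerate}
\item[(a)] $y_j-\bar y_j=0$;
\item[(b)] a real linear combination of the $y_j$ equals a real constant;
\item[(c)] $y_jy_{j'}-y_l=0$, where $j,j',l$ are distinct.
\end{enumerate}
We can arrange that no variable occurs in two equations of kind (c).

Let $\Lambda$ be the free abelian group with a generator $\beta_j$ for each variable and a generator $\gamma_e$ for each equation $e$ of kind (a) or (b). For an equation $e$ of kind (c), put $\gamma_e=\beta_j+\beta_{j'}$. Assign the exponent $\beta_j$ to $y_j$ and the exponent $-\beta_j$ to $\bar y_j$. For each linear term of an equation $e$, with exponent $\beta$ and coefficient $u\neq0$, introduce an auxiliary exponent $\kappa=\gamma_e-\beta$, and put $u_\kappa=u$. Let
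\[
F_0=\{\pm\beta_j\}\cup\{\pm\kappa\},\qquad F_1=\{\pm\gamma_e\}\cup\{\pm2\kappa\}.
\]
These sets are disjoint and do not contain $0$. We list the ways of writing an element of $F_1$ as a sum of two elements of $F_0$.

Suppose that $e$ is of kind (a) or (b). Looking at the coordinate of $\gamma_e$, we see that $\gamma_e$ can be written only as $\kappa+\beta$, for the linear terms of $e$. Likewise, for these $\kappa$, the element $2\kappa$ can be written only as $\kappa+\kappa$.

Suppose that $e$ is of kind (c), so that $\kappa=\beta_j+\beta_{j'}-\beta_l$. If two elements of $F_0$ have nonzero $\gamma$-coordinates which cancel, then their sum is $0$, $\pm2\beta_s$ or $\beta_s-\beta_{s'}$. None of these is $\gamma_e$ or $2\kappa$. The remaining elements of $F_0$ involve either a single variable or the three variables of one equation of kind (c), and these triples are disjoint. So $\gamma_e$ can be written only as $\beta_j+\beta_{j'}$ or $\kappa+\beta_l$, and $2\kappa$ only as $\kappa+\kappa$.

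Choose a homomorphism $\Lambda\to\Z$ which is injective on $\{0\}\cup F_0\cup(F_0+F_0)$, and replace $F_0$ and $F_1$ by their images. Let the coefficient of $\chi$ at $\pm2\kappa$ be $u_\kappa^2$, and let its coefficient at $\pm\gamma_e$ be twice the right side of $e$. The equations at $2\kappa$ say that $\rho_\kappa=\pm u_\kappa$. Let $Y$ be the open and closed subset of $\Sigma$ where all these signs are $+$. On this subset the equations at the $\gamma_e$ are the original system, with $y_j=\rho_{\beta_j}$. So $Y$ is homeomorphic to $Y_0$.
\end{proof}

\subsection{Topology of the components}

Fix $X$, and let $F_0$, $F_1$, $\chi$, $\Sigma$ and $Y$ be as in Lemma~\ref{lem:encode}. We regard $X$ as a subset of $Y$. Let $F_2$ be the set of positive elements of $F_0+F_0$ that are not in $F_0\cup F_1$. Put
\[
D=\{0\}\cup F_0\cup F_2,\qquad F=D\cup(-D).
\]
Then $F$ and $F_1$ are disjoint, and $F_0+F_0\subseteq F\cup F_1$. We measure Laurent polynomials by the sum $\|\cdot\|$ of the absolute values of their coefficients.

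Let $\mathcal X$ be the real vector space $\R\oplus\mathcal R(F_0)\oplus\C^{F_2}$. Every $G\in\C^D$ with real constant term can be written uniquely as $G=1+x+i\rho$, with $x\in\mathcal X$ and $\rho\in\mathcal R(F_0)$. The map $x\mapsto2\re x$ is an isomorphism from $\mathcal X$ to $\mathcal R(F)$, and $\|2\re x\|=2\|x\|$. On the unit circle,
\begin{equation}\label{eq:square}
|G|^2=1+2\re x+\rho^2+\mathrm{Err},\qquad\|\mathrm{Err}\|\leq\|x\|\,(\|x\|+2\|\rho\|).
\end{equation}
Thus $x$ can absorb the part of $\rho^2$ with exponents in $F$, but not the part with exponents in $F_1$.

Choose an integer $M$ greater than every difference of elements of $D$, and put $m=2M+1$. Let $\C^B$ be the space of polynomials
\[
P=g(z)+h(z)w,\qquad g\in\C^D,\qquad h=h_0+h_1z^M+h_2z^m.
\]
Let $g_0$ denote the constant term of $g$. The conditions
\[
h_0=1,\qquad g_0>0,\qquad h_2/h_1^2>0
\]
define a gauge $S$. Each orbit on which $g_0h_0h_1h_2\neq0$ meets $S$ exactly once, and this representative depends continuously on $P$.

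For a small fixed $\delta>0$, put
\[
h^0=1+\delta z^M+z^m/2,\qquad c_0=\sqrt{5/4+\delta^2},\qquad P^0=c_0+h^0w\in S.
\]
For $P^0$ we have $T=-\cos m\theta+O(\delta)$. This has $q=2m$ simple zeros, so $P^0$ is regular by Lemma~\ref{lem:regular}.

\begin{lemma}\label{lem:lipschitz}
On a neighborhood of $P^0$ in $S$, the polynomials $h$ and $|g|^2$ are Lipschitz functions of $\Theta$.
\end{lemma}

\begin{proof}
Near $P^0$, the trigonometric polynomial $T=\sum t_\beta z^\beta$ has degree $m$ and $2m$ simple zeros. Hence
\[
T(\theta)=\tau\,T_\Theta(\theta-\theta_0),\qquad T_\Theta(\theta)=\prod_j\sin\frac{\theta-\Theta_j}{2},
\]
for some real $\tau\neq0$. By the choice of $M$, on $S$ we have
\[
t_M=-h_1,\qquad t_{M+1}=-h_2\bar h_1,\qquad t_m=-h_2.
\]
Therefore $t_{M+1}/t_M>0$ and $t_m\bar t_M/t_{M+1}=-1$. The first relation expresses $e^{i\theta_0}$ as a smooth function of $\Theta$, and the second does the same for $\tau$. So $T$ is a smooth function of $\Theta$. The same is then true of $h$ and of $|g|^2=T+|h|^2$.
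\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:main}]
Take $K$ as in Proposition~\ref{prop:trap}, and so small that Lemma~\ref{lem:lipschitz} applies on it. We also require that $\|x\|+2\|\rho\|\leq1$ on $K$, where $g/c_0=1+x+i\rho$.

The set $Y$ is compact and semialgebraic, so it is a neighborhood retract. Choose a bounded open set $\mathcal U\subset\mathcal R(F_0)$ which contains $Y$, retracts onto $Y$, and satisfies $\overline{\mathcal U}\cap\Sigma=Y$.

Let $\varepsilon>0$ be small, and put $N=\lceil\varepsilon^{-5/2}\rceil$. All implied constants below are independent of $\varepsilon$.

\emph{An embedding of $Y$ in $V_N$.} For $\rho\in Y$, define $x_\rho\in\mathcal X$ by $2\re x_\rho=-\pi_F(\rho^2)$, and put
\[
G_\rho=1+\varepsilon^2x_\rho+i\varepsilon\rho,\qquad R_\rho=c_0G_\rho+h^0w\in K.
\]
By~\eqref{eq:square},
\begin{equation}\label{eq:approx}
|G_\rho|^2=1+\varepsilon^2\chi+O(\varepsilon^3).
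\end{equation}
The $\theta_j$ depend smoothly on $T$. So as $\rho$ ranges over $Y$, each $\theta_j(R_\rho)$ varies by $O(\varepsilon^3)$, while each $\varphi_j(R_\rho)$ varies by $O(\varepsilon)$. Hence
\[
u_j(\rho)=N\theta_j(R_\rho)-\varphi_j(R_\rho)
\]
varies by $O(\varepsilon^{1/2})$.

Fix $\rho_0\in X$. Choose $\varphi'\in\R$ so that all $q$ numbers $u_j(\rho_0)-\varphi'$ are at distance at least $\pi/q$ from $2\pi\Z$. By~\eqref{eq:criterion}, for small $\varepsilon$ the polynomials
\[
Q_\rho=(1,0,\varphi')\cdot R_\rho,\qquad\rho\in Y,
\]
all lie in $V_N$. Since $X$ is connected, the $Q_\rho$ with $\rho\in X$ lie in a single component $W$ of $V_N$.

\emph{A retraction of $W$ onto $X$.} Let $Z=Z(R_{\rho_0},N)$. Write a point of $Z$ as $c_0G+hw$, with $G=1+x+i\varepsilon\rho$. By Lemma~\ref{lem:lipschitz} and~\eqref{eq:approx},
\[
h=h^0+O(\varepsilon^{5/2}),\qquad|G|^2=1+\varepsilon^2\chi+O(\varepsilon^{5/2}).
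\]
Suppose that $\rho\in\overline{\mathcal U}$. We use~\eqref{eq:square} with $\varepsilon\rho$ in place of $\rho$. Applying $\pi_F$ gives $2\|x\|\leq\|x\|+O(\varepsilon^2)$, so $\|x\|=O(\varepsilon^2)$. Applying $\pi_{F_1}$ then gives
\[
\pi_{F_1}(\rho^2)=\chi+O(\varepsilon^{1/2}).
\]
The boundary of $\mathcal U$ is compact and disjoint from $\Sigma$. So for small $\varepsilon$, the point $\rho$ is not on this boundary. Since $Z$ is connected and contains $R_{\rho_0}$, we have $\rho\in\mathcal U$ throughout $Z$. The estimates above now show that $Z$ lies within $O(\varepsilon)$ of $P^0$, and hence in the interior of $K$.

By Proposition~\ref{prop:trap}, $W\subseteq\Gamma\cdot Z$. Sending a point of $W$ to the coordinate $\rho$ of its representative in $S$ therefore defines a continuous map $W\to\mathcal U$. It takes $Q_\rho$ to $\rho$ for every $\rho\in X$. Composing with the retractions $\mathcal U\to Y\to X$ shows that $X$ is a retract of $W$.

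Finally, $W$ is a component of $V^A_\alpha$ for some $A\subset\Z$ and some $\alpha$. By Lemma~\ref{lem:UV}, it is homotopy equivalent to a component of $U^A_\alpha$.
\end{proof}

\begin{remark}
Gaps in the support are essential in one variable. If $A=\{0,1,\ldots,N\}$, we can move the roots inside the circle to $0$ and the others to $\infty$, so $U^A_\alpha$ is connected.
\end{remark}

Two special cases of Rullg{\aa}rd's question are not decided by our examples. The first is the case in which $A$ is the set of all lattice points of a polytope of dimension at least $2$. The second is the case in which $A$ is a circuit other than those treated in~\cite{TdW1,TdW2}. We also do not know the least $N$ for which $\{0,1,3,N\}$ is a counterexample, or whether every finite connected complex has the homotopy type of a component.

\begin{thebibliography}{BHKL25}

\bibitem[AD19]{AD}
L.~Anderson and J.~F. Davis.
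\newblock Hyperfield Grassmannians.
\newblock {\em Adv. Math.}, 341:336--366, 2019. arXiv:1710.00016.

\bibitem[BHKL25]{BHKL}
M.~Baker, J.~Huh, M.~Kummer, and O.~Lorscheid.
\newblock Lorentzian polynomials and matroids over triangular hyperfields 1: Topological aspects.
\newblock arXiv:2508.02907, 2025.

\bibitem[Boh08]{Bohl}
P.~Bohl.
\newblock Zur Theorie der trinomischen Gleichungen.
\newblock {\em Math. Ann.}, 65:556--566, 1908.

\bibitem[FPT00]{FPT}
M.~Forsberg, M.~Passare, and A.~Tsikh.
\newblock Laurent determinants and arrangements of hyperplane amoebas.
\newblock {\em Adv. Math.}, 151:45--70, 2000.

\bibitem[Mn\"e88]{Mnev}
N.~E. Mn\"ev.
\newblock The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
\newblock In {\em Topology and Geometry---Rohlin Seminar}, Lecture Notes in Math. 1346, pages 527--543. Springer, 1988.

\bibitem[Pur08]{Purbhoo}
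K.~Purbhoo.
\newblock A Nullstellensatz for amoebas.
\newblock {\em Duke Math. J.}, 141:407--445, 2008.

\bibitem[RCLV13]{RCLV}
J.~Ranieri, A.~Chebira, Y.~M. Lu, and M.~Vetterli.
\newblock Phase retrieval for sparse signals: uniqueness conditions.
\newblock arXiv:1308.3058, 2013.

\bibitem[Rul03]{Rullgard}
H.~Rullg{\aa}rd.
\newblock {\em Topics in geometry, analysis and inverse problems}.
\newblock PhD thesis, Stockholm University, 2003.

\bibitem[TdW13]{TdW1}
T.~Theobald and T.~de~Wolff.
\newblock Amoebas of genus at most one.
\newblock {\em Adv. Math.}, 239:190--213, 2013.

\bibitem[TdW16]{TdW2}
T.~Theobald and T.~de~Wolff.
\newblock Norms of roots of trinomials.
\newblock {\em Math. Ann.}, 366:219--247, 2016.

\bibitem[Vir10]{Viro}
O.~Viro.
\newblock Hyperfields for tropical geometry I. Hyperfields and dequantization.
\newblock arXiv:1006.3034, 2010.

\end{thebibliography}

\end{document}
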